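# HEEGNER CYCLES AND THE CRITICAL ORDER OF CANONICAL HECKE $L$-FUNCTIONS IN EVERY WEIGHT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\chi$ be the twist by a fundamental discriminant $d$ of the $(2k-1)$th power of a canonical Hecke character of $\mathbb Q(\sqrt{-D})$, with $2k-1$ prime to the class number $h$. If the root number is $-1$ and $|d|\le D^{1/4-\varepsilon}$, we show that the Bloch–Kato Selmer group of $\chi$ at a suitable prime has dimension one and is spanned by a Heegner cycle. The weight may be arbitrarily large, and at most a power of $\log X$ discriminants $D\le X$ are excluded. For $k\ge2$ this gives $h$ independent classes in the Griffiths group of the Kuga–Sato variety. For $D\equiv7\pmod 8$ we also treat twists of unbounded size, with either root number.

## 0. Introduction

Let $K\subset\mathbb C$ be the imaginary quadratic field of discriminant $-D$, where $D>4$ is odd or a multiple of 8. Write $\mathcal O$ for its ring of integers, $Cl$ for its class group, $Cl^2$ for the subgroup of squares and $h$ for the class number. Fix a canonical Hecke character $\psi$ in the sense of Rohrlich [Ro]. It has conductor $(2\sqrt{-D},D)$, and satisfies $\psi((\alpha))=\pm\alpha$ and $\psi(\bar{\mathfrak a})=\overline{\psi(\mathfrak a)}$. Let $d$ be 1 or a fundamental discriminant prime to $D$, let $k\geq1$ satisfy $(2k-1,h)=1$, and put
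$$\chi(\mathfrak a)=\psi(\mathfrak a)^{2k-1}\Big(\frac d{\mathrm N\mathfrak a}\Big).$$
Then $L(s,\chi)$ has centre $s=k$ and root number $W(\chi)=\pm1$. It belongs to a newform $f$ of weight $2k$ with trivial character. The conjugates of $\psi$ over $K$ are its $h$ twists by characters of $Cl$ [Ro], so the coefficient field $F$ of $f$ has degree $h$.

For a prime $\mathfrak P$ of $F$, let $V_{\mathfrak P}$ be the self-dual twist of the Galois representation of $f$, and let $\mathrm{Sel}(V_{\mathfrak P})$ be its Bloch–Kato Selmer group over $\mathbb Q$. Let $\mathcal W$ be the Kuga–Sato variety of dimension $2k-1$ whose cohomology contains $f$. There is an Abel–Jacobi map
$$CH^k(\mathcal W)_0\otimes F_{\mathfrak P}\longrightarrow \mathrm{Sel}(V_{\mathfrak P}).$$
Beilinson, Bloch and Kato predict that it is onto, and that the dimension of its target is the order of $L(s,\chi)$ at $s=k$. The closest earlier results are the following.

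1. Extending work of Rohrlich and of Miller–Yang, Liu and Xu [LX] showed for fixed $k$ that some conjugate of $L(s,\chi)$ has order at most one when $|d|\ll D^{1/12-\varepsilon}$ (with $1/24$ if $k=1$ and $W(\chi)=-1$). For odd $Dd$, L. Yang [YL] obtained the range $k^{15}|d|^{11}\ll D^{1-\varepsilon}$. The conclusion passes to all conjugates if $W(\chi)=1$ or $k=1$. It is stated in [LX] in the remaining case too, but the Galois invariance needed there is, as far as we know, open.
2. For $D\equiv7\pmod8$ and $W(\chi)=1$, Rodriguez Villegas [RV] and T. Yang [Y2] used theta functions to prove $L(k,\chi)\ne0$. In [Y2], $d$ is a product of split primes and is at most about $D^{1/4}$. For prime $D$ and $k=1$, Coates–Li [CL] and Kezuka–Li [KeL] allow any product of inert primes $\equiv1\pmod4$.
3. For $W(\chi)=-1$ and $k\ge2$, Nekovář [Ne] and Castella [Ca] bound Selmer groups under the hypothesis that a Heegner class is nonzero. A simple zero of $L(s,\chi)$ is not known to imply this hypothesis.

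We prove two theorems. Neither has a condition on the size of $k$.

**Theorem 1.** *There is an absolute constant $c_0$ with the following property. Let $W(\chi)=-1$, and let $p\ge5$ be a prime which splits in $K$ and does not divide $d$. If*
$$|Cl^2|>c_0\,p^2\prod_{\ell\mid d}\ell(\ell+1),$$
*then for some prime $\mathfrak P\mid p$ of $F$ the space $\mathrm{Sel}(V_{\mathfrak P})$ has dimension one and is spanned by the class of a Heegner cycle.*

**Theorem 2.** *Let $D\equiv7\pmod8$. Let $d$ be odd, and let every prime $\ell\mid d$ split in $K$ as $\mathfrak l\bar{\mathfrak l}$. Assume one of the following:*

*(i) $d=1$, or $|d|=\ell$ is prime and $\mathfrak l^2$ is not principal;*

*(ii) some ideal class of odd order $>1$ is a power of the class of each $\mathfrak l$.*

*Then $W(\chi)=(-1)^{k-1}\operatorname{sgn}d$. If $W(\chi)=1$, then $L(k,\chi)\ne0$. If $W(\chi)=-1$, then $\mathrm{Sel}(V_{\mathfrak P})$ has dimension one for some $\mathfrak P\mid2$, and $L'(1,\chi)\ne0$ in case $k=1$.*

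The prime needed in Theorem 1 is almost always available.

**Corollary 1.** *Let $\varepsilon>0$. There is a set $\mathcal E$ of discriminants, with at most $(\log X)^{O_\varepsilon(1)}$ elements up to $X$, such that a prime $p$ as in Theorem 1 exists whenever $D\notin\mathcal E$ and $|d|\le D^{1/4-\varepsilon}$. The set $\mathcal E$ is finite if the quadratic Dirichlet $L$-functions have a common zero-free half-plane $\Re s>\sigma_0$ with $\sigma_0<1$.*

Such a half-plane is the main theorem of the preprint [OA]. Nothing else below depends on it.

**Corollary 2.** *Assume the hypotheses of Theorem 1. If $k\ge2$, the Hecke translates of the Heegner cycle generate a group of rank at least $h$ modulo algebraic equivalence over $\overline{\mathbb Q}$. If $k=1$, then $L'(1,\chi)\ne0$.*

Together with Gross–Zagier [GZ] and Kolyvagin–Logachev [KL], Theorem 2 gives the following statement on Gross's curve $A(D)$ over its field of moduli [Gr].

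**Corollary 3.** *Let $D\equiv7\pmod8$ be prime. Let $\ell$ be an odd prime which splits in $K$ and is not of the form $x^2+Dy^2$, and let $d=\pm\ell\equiv1\pmod4$. The twist of $A(D)$ by $d$ has finite Shafarevich–Tate group. Its rank is $0$ if $d>0$ and $h$ if $d<0$. If $h$ is prime, the same holds when $|d|$ is any product of distinct such primes.*

For $k\ge2$ we do not prove that $L'(k,\chi)\ne0$, and we control the Selmer group at only one prime above $p$.

The proofs approach a character of root number $-1$ as a $p$-adic limit of characters of root number $1$, whose central values are squares of sums of theta values. Such formulas are due to Rodriguez Villegas, Zagier and T. Yang, and they were studied $p$-adically by Sofer [So] and Finis [Fi]. The link between Katz's $L$-function outside its range of interpolation and rank one goes back to Rubin. The use of CM points modulo $p$ follows Hida, and the congruence between twists in §4 is in the spirit of Ono–Skinner and Kriz–Li. The new input is the estimate (3) below, which is uniform in the weight.

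## 1. $L$-functions with root number $-1$

This section reduces Theorem 1 to a formula and an estimate. Until Heegner cycles appear, $p$ may be any split prime not dividing $d$, including 2. Fix an isomorphism $\iota:\mathbb C\to\mathbb C_p$. It gives an absolute value $|\cdot|_p$ on $\mathbb C$ and a prime $\mathfrak p\mid p$ of $K$.

For $n\in\mathbb Z$, define $\chi_n$ like $\chi$, with $n$ in place of $k$, and put
$$\xi_n=\chi_n\mathrm N^{1-n},\qquad \nu=\psi^2/\mathrm N .$$
Then $\nu$ is unramified, $\xi_{n+1}=\nu\xi_n$ and $\xi_n(\bar{\mathfrak a})=\xi_{1-n}(\mathfrak a)$. These characters $\xi_n$ have a common conductor $\mathfrak f$, whose product with the different is generated by a rational integer. Hence twisting by $\nu$, or by a character of $Cl$, leaves the finite part of the root number unchanged. The infinite part gives $W(\chi_{n+1})=-W(\chi_n)$ for $n\ge1$. Define $a\in\{0,1\}$ by $W(\chi_{a+1})=1$, and from now on write
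$$n=2j+a+1 .$$

Let $\mathcal L$ be Katz's $p$-adic $L$-function ([Kz], [dS, II.4.14]). It is given by a bounded measure on $\mathrm{Gal}(K(\mathfrak fp^\infty)/K)$. There are nonzero periods $\Omega,\Omega_p$ such that, for $n\ge1$ and every character $\varphi$ of $Cl$,
$$\mathcal L(\xi_n\varphi)=\Big(\frac{\Omega_p}{\Omega}\Big)^{2n-1}\Big(\frac{2\pi}{\sqrt D}\Big)^{n-1}\Big(1-\frac{\xi_n\varphi(\mathfrak p)}p\Big)^2(n-1)!\,L(n,\chi_n\varphi).\tag1$$

For a character $\rho$ of $Cl^2$, put $\tilde\rho(\mathfrak a)=\rho(\mathfrak a^2)$. In §2 we establish the formula
$$(n-1)!\,L(n,\chi_n\tilde\rho)=C_\rho B^j\Big(\sum_{c\in Cl^2}\rho(c)A_c\,b_c^{\,j}\,X_{c,j}\Big)^2\qquad(j\ge0).\tag2$$
Here $C_\rho,B,A_c,b_c$ are nonzero and independent of $j$, we have $|b_c|_p=1$, and the $X_{c,j}$ are CM values of derivatives of one theta series. In §3, under the hypotheses of Theorem 1, we establish the estimate
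$$\max_c|X_{c,j}|_p\asymp\beta^j\qquad(j\ge1)\tag3$$
for some $\beta>0$. Both $\beta$ and the implied constants may depend on everything except $j$.

We claim that (2) and (3) imply
$$G(j):=\max_\rho|\mathcal L(\xi_{2j+a+1}\tilde\rho)|_p>0\quad\text{for every }j\in\mathbb Z.\tag4$$
For $j\ge1$ the Euler factor in (1) is a unit. So (1), (2), (3) and Fourier inversion on $Cl^2$ give $G(j)\asymp\beta_1^{\,j}$ for $j\geq1$, with some $\beta_1>0$. Since the measure is bounded, $G(j+i!)\to G(j)$ as $i\to\infty$, for every $j\in\mathbb Z$. The case $j=1$ forces $\beta_1=1$. Thus $G$ has a positive lower bound on the positive integers, and by the same limit on all integers. This proves (4).

Now let $W(\chi)=-1$. Then $1-k\equiv a+1\pmod2$, so $\mathcal L(\xi_{1-k}\tilde\rho)\ne0$ for some $\rho$. As $2k-1$ is prime to $h$, the character $\xi_{1-k}\tilde\rho$ is conjugate to $\xi_{1-k}$ over $K$. The assertions to be proved are unchanged when $f$ is replaced by a conjugate, so we may assume
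$$\mathcal L(\xi_{1-k})\ne0.\tag5$$
Let $\mathfrak P$ be the prime of $F$ given by $\iota$, and put $V=V_{\mathfrak P}$. After a finite extension of scalars, $V$ is induced from the line $V_1$ on which the arithmetic Frobenius of a prime $\mathfrak l$ of $K$ acts by $\xi_{1-k}(\mathfrak l)$. Let $V_1^*$ be the Tate dual of $V_1$. Both are pure of odd weight. So their local $H^0$ and $H^2$ vanish at all finite places, and their local $H^1$ is zero away from $p$ and is a line at each of $\mathfrak p,\bar{\mathfrak p}$. Global cohomology will be taken with ramification restricted to $pDd\infty$.

Katz's measure is the image of the elliptic units under a Galois-equivariant map on the inverse limit of the semi-local units at $\mathfrak p$, up to an elementary factor which is nonzero at $\xi_{1-k}$ [dS, II.4]. By Kummer theory the $\xi_{1-k}$-coinvariants of this limit are rationally $H^1(K_{\mathfrak p},V_1^*)$. Indeed the decomposition group acts trivially on the error terms of the descent, and $\xi_{1-k}$ is nontrivial on that group. Hence (5) shows that the twisted Euler system of elliptic units has a bottom class $\mathbf c\in H^1(K,V_1^*)$ which is nonzero at $\mathfrak p$.

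By [Ru, Theorems 2.2.3 and 6.3.5], the nonvanishing of $\mathbf c$ implies that a class in $H^1(K,V_1)$ which is zero at both $\mathfrak p$ and $\bar{\mathfrak p}$ is zero. A class which is zero at $\bar{\mathfrak p}$ is orthogonal to $\mathbf c$ at $\mathfrak p$ by global reciprocity, and so it is zero at $\mathfrak p$ as well. Therefore $H^1(K,V_1)$ injects into the line $H^1(K_{\bar{\mathfrak p}},V_1)$. The Euler characteristic formula says that $\dim H^1-\dim H^2=1$. By Shapiro's lemma we obtain
$$\dim H^1(\mathbb Q,V)=1,\qquad H^2(\mathbb Q,V)=0,\qquad H^1(\mathbb Q,V)\hookrightarrow H^1(\mathbb Q_p,V).$$

For a CM newform and any $p$, the vanishing of $H^2(\mathbb Q,V)$ implies that Kato's class $\zeta_f$ spans $H^1(\mathbb Q,V)$ [BT, Theorem 2.6 and the proof of Theorem 3.1]. Since $L(k,\chi)=0$, Kato's reciprocity law [Ka, Theorem 12.5] places $\zeta_f$ in the Selmer group. Thus
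$$\dim\mathrm{Sel}(V)=1,\qquad \log\zeta_f\ne0,\tag6$$
where $\log$ is the Bloch–Kato logarithm of the restriction to $\mathbb Q_p$.

Suppose now that $p\ge5$. By [BFH] there is an imaginary quadratic field $K'$ in which all primes dividing $2pDd$ split and for which $L(k,f\otimes\eta_{K'})\ne0$, where $\eta_{K'}$ is its quadratic character. Let $z\in H^1_f(K',V)$ be the class of the Heegner cycle of $K'$. The form $f$ is ordinary at $p$, has level prime to $p$ and has vanishing central value. In this situation Bertolini, Darmon and Venerucci [BDV, Theorem B] prove that $(\log z)^2$ is a nonzero multiple of $\log\zeta_f$. So $z\ne0$.

The Selmer group of $V\otimes\eta_{K'}$ is zero, because its central value is not [Ka, Theorem 14.2]. Hence the trace $Z$ of the Heegner cycle to $\mathbb Q$ has class $2z$, and this class spans $\mathrm{Sel}(V)$. Theorem 1 follows.

*Proof of Corollary 2.* For $k=1$ the Heegner point has infinite order, and [GZ] applies. Let $k\ge2$. An algebraically trivial cycle comes, over some number field $E$, from a divisor of degree zero on a curve. Its class therefore comes from the Tate module of the Jacobian, through a $\mathrm{Gal}(\overline{\mathbb Q}/E)$-map to $V$. This map is zero, because the Hodge–Tate weights $k,1-k$ of $V$ differ from $0,1$. Restriction to $E$ is injective on $H^1(\mathbb Q,V)$, so the class is zero. On the other hand, the classes of the Hecke translates of $Z$ span $Fz$ over $\mathbb Q$, and $Fz$ has dimension $h$. ∎

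*Proof of Corollary 1.* By genus theory and Siegel's theorem, $|Cl^2|\gg D^{1/2-\varepsilon/2}$. So for large $D$ any split prime $p\le D^{\varepsilon/2}$ with $p\nmid6d$ will do. Let $\mathcal E$ consist of the small $D$ and of those for which fewer than $2\log D$ primes up to $D^{\varepsilon/2}$ split. Fix an integer $r\ge4/\varepsilon$ and put $y=X^{2/r}$. For large $X$ and $D\in\mathcal E\cap(X,2X]$,
$$\Big|\sum_{p\le y}\Big(\frac{-D}p\Big)\Big|\ge\tfrac12\pi(y).$$
By the large sieve, the sum over all $D\le2X$ of the $2r$th power of the left side is $O_r(X^2\pi(y)^r)$. So there are $O_r((\log X)^r)$ such $D$. Given the zero-free half-plane, the explicit formula bounds the left side by $O(y^{\sigma_0}\log^2(Dy))$, and there are none. ∎

## 2. The square root of the central value

We now prove (2). Let $T$ be the torus of elements of norm one in $K$. For a character $\sigma$ of $T$, write $\tilde\sigma(x)=\sigma(x/\bar x)$.

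For $m\in\mathbb Q^\times$, give $K$ the symplectic form $m(x\bar y-\bar xy)/\sqrt{-D}$. Let $S=\otimes S_v$ be the representation of the adelic Heisenberg group for the standard additive character $\mathbf e$, with operators $U(x)$ and theta functional $\Theta$. A basis of $K$ with pairing $M$ gives a Schrödinger model $S=\mathcal S(\mathbb A)$. In it, $\Theta(\phi)=\sum_{u\in\mathbb Q}\phi(u)$, and $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ acts by multiplication by $\mathbf e(Mbu^2/2)$.

Let $\lambda$ be a unitary idele class character of $K$ which restricts to the quadratic character $\eta_K$ of $\mathbb A^\times$. We use four known facts.

**(W1)** [Ku] The character $\lambda$ defines a unitary representation $\omega_\lambda$ of $T(\mathbb A)$ on $S$, with $\omega_\lambda(t)U(x)\omega_\lambda(t)^{-1}=U(tx)$. The group $T(\mathbb Q)$ preserves $\Theta$, and $\omega_{\lambda\tilde\sigma}=\sigma\omega_\lambda$. Locally, $\omega_\lambda(x/\bar x)$ is the product of $\lambda(x)$, an eighth root of unity and an operator of the metaplectic double cover of $SL_2$. At a split prime, in the model given by a basis of eigenvectors of $T$,
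$$\omega_\lambda(t)\phi(u)=\lambda_w(t)|t|^{1/2}\phi(tu)$$
for one of the two places $w$.

**(W2)** [MVW] Let $\ell$ be odd, and let $\mathfrak m_\ell$ be a lattice whose dual $\mathfrak m_\ell^\perp$ is $\mathfrak m_\ell$ or $\ell^{-1}\mathfrak m_\ell$. The vectors fixed by $U(\mathfrak m_\ell)$ form a space of dimension $1$ or $\ell$ respectively. The cover splits over $SL(\mathfrak m_\ell)$, which acts on this space through $SL(\mathfrak m_\ell^\perp/\mathfrak m_\ell)$.

**(W3)** [Rg], [HKS] At a nonsplit place $v$, each character of $T_v$ occurs in $S_v$ for exactly one of the two classes of $m$ modulo norms, and then with multiplicity one. If $\lambda$ has root number 1, there is an $m\in\mathbb Q^\times$ for which the trivial character occurs at all nonsplit places. At an odd inert prime where $\lambda$ is unramified, such an $m$ has even valuation, and the invariant vector is the vector fixed by a self-dual ideal. If $\lambda_\infty(z)=(z/|z|)^{\pm(2n-1)}$, the invariant vector at infinity is the Hermite function $H_{n-1}$ of degree $n-1$, which we take of norm one.

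**(W4)** [Y1, Theorem 2.6] Put $P(\phi)=\int_{T(\mathbb Q)\backslash T(\mathbb A)}\Theta(\omega_\lambda(t)\phi)\,dt$. For $\phi=\otimes\phi_v$,
$$|P(\phi)|^2=C\,L(\tfrac12,\lambda)\,Z_\infty\prod_\ell\frac{L(1,\eta_{K,\ell})\,Z_\ell}{L(\frac12,\lambda_\ell)},\qquad Z_v=\int_{T_v}(\omega_\lambda(t)\phi_v,\phi_v)\,dt,$$
where $C>0$ does not depend on $\lambda$ or $\phi$.

We apply these to the unitary character $\lambda$ with $L(\frac12,\lambda)=L(n,\chi_n\tilde\rho)$ that is attached to $\chi_n\tilde\rho$. Let $T^0$ be the maximal compact subgroup of $T(\mathbb A_f)$. Sending $t$ to the class of its ideal identifies $T(\mathbb Q)\backslash T(\mathbb A_f)/T^0$ with $Cl^2$, so $\rho$ is a character of $T(\mathbb A)$. Write $\nu^2=\tilde\sigma$. The character $\nu^2$ is unramified and is trivial at every nonsplit prime, so $\sigma$ is trivial on $T^0$. If $\omega_0$ is the representation for $j=0$ and $\rho=1$, then
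$$\omega_\lambda=\rho\,\sigma^j\omega_0 .$$
In particular one $m$ as in (W3) serves for all $j\geq0$ and all $\rho$, and the action of $T^0$ is the same for all of them.

For each prime $\ell$ we choose a fractional ideal $\mathfrak m_\ell$ and a vector $\phi_\ell\ne0$ fixed by $T^0_\ell$, taking $\mathfrak m_\ell=\mathcal O_\ell$ for almost all $\ell$. Let $\mu_\ell$ be the index in $SL(\mathfrak m_\ell)$ of the stabilizer of the line $\mathbb C\phi_\ell$.

*Split $\ell$.* Take $\mathfrak m_\ell$ self-dual, with a symplectic basis of eigenvectors. In the resulting model, let $\phi_\ell$ be $1_{\mathbb Z_\ell}$ if $\ell\nmid d$. If $\ell\mid d$, let it be the quadratic character $\lambda_w$ on $\mathbb Z_\ell^\times$, extended by zero. For odd $\ell$ we have $\mu_\ell=1$ in the first case. In the second the stabilizer contains $\Gamma_0(\ell^2)$, so $\mu_\ell\le\ell(\ell+1)$.

*Odd inert $\ell\nmid d$.* Take the self-dual ideal and its fixed vector. Then $\mu_\ell=1$.

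*Odd $\ell\mid D$.* For either class of $m$ there is a self-dual ideal $\mathfrak m_\ell$, and $T_\ell$ acts by a character on the line fixed by it. Let $T^1$ be the pro-$\ell$ part of $T_\ell$. Each $t\in T^1$ is $x/\bar x$ with $x=(1+t)/2$, and $\lambda(x)=1$. By (W1) and (W2), $T^1$ acts by eighth roots of unity, hence trivially. Now $T_\ell/T^1$ has order two, and by (W3) the two classes of $m$ give different characters. So one of them gives the trivial character, and it is the class of our $m$. Let $\phi_\ell$ span this line. Then $\mu_\ell=1$.

*Odd inert $\ell\mid d$.* Here $\lambda_\ell=\lambda'\tilde\sigma'$, with $\lambda'$ unramified and $\sigma'$ the quadratic character of $T_\ell/T^1$, a group of order $\ell+1$. For $m$ of odd valuation, choose $\mathfrak m_\ell$ with dual $\ell^{-1}\mathfrak m_\ell$. As before, $T^1$ acts trivially on the $\ell$-dimensional space of (W2). By (W3), under $\omega_{\lambda'}$ this space has multiplicity one and omits the trivial character, so it contains $\sigma'$. Hence our $m$ has odd valuation, and the invariant vector $\phi_\ell$ lies in this space. Its line is stable under $T_\ell$ and the principal congruence subgroup of level $\ell$, so $\mu_\ell\le\ell(\ell-1)$.

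*The prime 2.* If 2 is not split, take $\mathfrak m_2=\mathcal O_2$ and the invariant vector. The conductor of $\lambda_2$ divides 8. So, split or not, there are finitely many possibilities for the local data up to isomorphism, and $\mu_2=O(1)$.

Let $\mathfrak m$ be the ideal with these components, and let $\phi=\otimes_\ell\phi_\ell$. At a split prime $\ell\nmid d$,
$$Z_\ell=\sum_{i\in\mathbb Z}\lambda_w(\ell)^i\ell^{-|i|/2}=(1-\ell^{-1})L(\tfrac12,\lambda_\ell).$$
At the other primes, $Z_\ell$ and $L(\frac12,\lambda_\ell)$ are positive and independent of $j$ and $\rho$. Writing $P=P(H_{n-1}\otimes\phi)$, we obtain
$$L(n,\chi_n\tilde\rho)=C'|P|^2\tag7$$
with $C'>0$ independent of $j$ and $\rho$.

Next we remove the absolute value. Let $*$ be complex conjugation of functions in the model given by the basis $1,\sqrt{-D}$. Then $*U(x)*=U(\bar x)$ and $\Theta\circ*=\overline\Theta$, and we may take $H_{n-1}$ real. By Schur's lemma, $*\omega_\lambda(t)*=\sigma_1(t)\omega_\lambda(t^{-1})$ for a character $\sigma_1$ of $T(\mathbb Q)\backslash T(\mathbb A)$.

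At a split prime, $x\mapsto\bar x$ exchanges the eigenlines. So in the model of (W1), $*$ is complex conjugation followed by a Fourier transform and a dilation, up to a scalar. It follows that $\sigma_1$ is trivial at every split prime, and hence trivial. It also follows that $*\phi_\ell$ is a multiple of a $T_\ell$-translate of $\phi_\ell$. At a nonsplit prime this last statement holds by multiplicity one. Thus $*\phi=C''\omega_0(t_0)\phi$ for some $t_0\in T(\mathbb A_f)$, and
$$\overline P=C''(\rho\sigma^j)(t_0)^{-1}P.\tag8$$

Choose representatives $t_c\in T(\mathbb A_f)$ of the classes $c\in Cl^2$, with trivial components at the primes dividing $2pd$. Put $b_c=\sigma(t_c)$. This is a value of $\nu^2$ at an ideal prime to $p$, so $|b_c|_p=1$. Up to a fixed factor,
$$P=\sum_c\rho(c)\,b_c^{\,j}\,\Theta\big(H_{n-1}\otimes\omega_0(t_c)\phi\big).\tag9$$

Now use the model given by a $\mathbb Z$-basis of $\mathfrak m$, ordered so that $M>0$. Note that $M$ is a unit at $p$. The basis embeds $T$ in $SL_2$. The group $T(\mathbb R)$ fixes a point $\tau$ of the upper half-plane, and $\Lambda=\mathbb Z\tau+\mathbb Z$ is an ideal of $K$. For $\phi'\in\mathcal S(\mathbb A_f)$ put
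$$\theta_{\phi'}(z)=\sum_{u\in\mathbb Q}\phi'(u)\,u^aq^{Mu^2/2},\qquad q=e^{2\pi iz}.$$
This is a modular form of weight $\kappa=a+\frac12$. Let $\theta=\theta_\phi$. The element $-1\in T(\mathbb Q)$ acts by $u\mapsto-u$ and fixes $H_a\otimes\phi$, so $\phi(-u)=(-1)^a\phi(u)$.

Let $\delta$ be the Maass–Shimura operator, which is $\frac1{2\pi i}\frac\partial{\partial z}-\frac w{4\pi y}$ in weight $w$, where $y=\Im z$. With $He_i$ the monic Hermite polynomials for the weight $e^{-x^2/2}$, we have
$$\delta^j\big(u^aq^{Mu^2/2}\big)=(M/2)^j(4\pi My)^{-j-a/2}He_{2j+a}\big(u\sqrt{4\pi My}\big)q^{Mu^2/2}.$$
The square norm of $He_i$ is proportional to $i!$. Also $\sqrt{i!}\,H_i$ arises from $H_0$ by $i$ applications of the creation operator, which is unique up to a scalar. Hence
$$\Theta(H_{n-1}\otimes\phi')=C_1B_1^{\,j}\,((n-1)!)^{-1/2}(\delta^j\theta_{\phi'})(\tau),\tag{10}$$
with $C_1,B_1$ nonzero and independent of $j$ and $\phi'$.

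By strong approximation, choose $\gamma_c\in SL_2(\mathbb Q)$ such that $\gamma_ct_c$ lies in a small open subgroup of $SL_2(\hat{\mathbb Z})$ stabilizing $\mathbb C\phi$. Then $\theta_{\omega_0(t_c)\phi}=A_c\,\theta|\gamma_c$ with $A_c\ne0$. Formula (2) follows from (7)–(10), with
$$X_{c,j}=(\delta^j\theta|\gamma_c)(\tau).$$

The entries of $\gamma_c\binom\tau1$ span the ideal $\Lambda_c=t_c^{\pm1}\Lambda$, where the sign does not depend on $c$. So the $\Lambda_c$ all agree at $p$, and their classes run once through a coset of $Cl^2$.

## 3. The theta values at an odd prime

Here we prove (3) under the hypotheses of Theorem 1. Two facts about CM curves at a split prime $p$ are needed. Both hold for $p=2$ as well.

The first is Deuring's theorem: the values of the modular invariant $J$ at the $h$ ideal classes are distinct modulo the maximal ideal of $\mathcal O_{\mathbb C_p}$.

The second is due to Katz [Kz, Chapters V and VIII]. The $q$-expansion of a nearly holomorphic modular form is obtained by setting $1/y=0$, so that $\delta$ acts on it as $\vartheta=q\,d/dq$. Let $\mathbb Zw_1+\mathbb Zw_2$ be an ideal, with $\Im(w_1/w_2)>0$. Choose $\Omega_0$ so that $\mathbb C/\Omega_0(\mathbb Zw_1+\mathbb Zw_2)$ has good reduction with Néron differential $dz$. Let $N\geq1$, and suppose that the $p$-part of the subgroup generated by $w_2/N$ is killed by a power of $\mathfrak p$. Then there is a $p$-adic unit $\Omega_1$ such that the normalized values
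$$\langle Q\rangle=\Big(\frac{2\pi i\,\Omega_1}{\Omega_0w_2}\Big)^{w}Q(w_1/w_2)$$
of nearly holomorphic forms $Q$ of weight $w$ on $\Gamma_0(N)$ satisfy
$$\Big|\sum_i\langle Q_i\rangle\Big|_p\le\Big\|\sum_iQ_i(q)\Big\|_p.\tag{11}$$
The $Q_i$ may have different weights, and the right side is the supremum of the absolute values of the coefficients. One $\Omega_0$ serves for all ideals which agree at $p$. In this section $N=1$.

The stabilizer of $\mathbb C\phi$ in $SL_2(\mathbb Z)$ has index
$$\mu=\prod_\ell\mu_\ell\ll\prod_{\ell\mid d}\ell(\ell+1).$$
We choose $c_0$ so that the hypothesis of Theorem 1 gives $|Cl^2|>3\mu p^2$.

Let $\theta_1=\theta,\theta_2,\dots,\theta_\mu$ be the translates of $\theta$ by coset representatives. Each is $\theta_{\phi_i}$ for a nonzero $\phi_i$ of parity $(-1)^a$ with component $1_{\mathbb Z_p}$ at $p$. Let $\alpha_i$ be a value of $\phi_i$ with $|\alpha_i|_p$ largest. After scaling $\phi$ we may assume that all $|\alpha_i|_p\le1$. Put
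$$Y_{i,c,j}=(2\pi i/\Omega_0)^{2j+\kappa}(\delta^j\theta_i|\gamma_c)(\tau).$$
It suffices to show that $\max_c|Y_{1,c,j}|_p\asymp1$.

For a suitable integer $r\geq1$, the forms $(\delta^j\theta_i)^{4r}$ are permuted by $SL_2(\mathbb Z)$. Their elementary symmetric functions have level one and integral $q$-expansions. By (11), the numbers $Y_{i,c,j}^{4r}$ are the roots of a monic polynomial with integral coefficients. Thus
$$|Y_{i,c,j}|_p\le1.\tag{12}$$

For the lower bound, let $j\ge1$, and choose $j_1\equiv j\pmod{p-1}$ with $1\le j_1\le p-1$. On holomorphic forms of weight $w$ define, with the usual Eisenstein series,
$$\mathcal DQ=E_{p-1}\Big(\vartheta Q-\frac w{12}E_2Q\Big)+\frac w{12}E_{p+1}Q .$$
This operator raises the weight by $p+1$ and commutes with $SL_2(\mathbb Z)$. It is congruent to $\vartheta$ modulo $p$, since $E_{p-1}\equiv1$ and $E_{p+1}\equiv E_2$. Consider
$$Q_j=\prod_i(\delta^j\theta_i/\alpha_i)^{24},\qquad \Psi=\prod_i(\mathcal D^{j_1}\theta_i/\alpha_i)^{24}.$$
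Both have level one, because every character of $SL_2(\mathbb Z)$ has order dividing 12. The exponents $Mu^2/2$ that occur are $p$-integral rational numbers, so the two $q$-expansions are integral and congruent modulo $p$.

Their common reduction is nonzero. Indeed $\phi_i$ takes the value $\alpha_i$ at some $u$ which is a unit at $p$. The corresponding coefficient of $\vartheta^j\theta_i/\alpha_i$ is the unit $2u^a(Mu^2/2)^j$.

The form $\Psi$ is holomorphic of weight $12s$, where
$$s=2\mu\big(\kappa+j_1(p+1)\big)\le3\mu p^2.$$
Hence $\Psi=\Delta^sR(J)$, where $R$ is an integral polynomial of degree at most $s$ with nonzero reduction. By Deuring's theorem the $J(\Lambda_c)$ have more than $s$ distinct reductions. So for some $c$, $R(J(\Lambda_c))$ is a unit. The normalized value of $\Delta$ is a unit by good reduction. By (11), the normalized value of $Q_j$ at $\Lambda_c$ is then a unit. Together with (12) this gives
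$$|Y_{1,c,j}|_p\ \ge\ \prod_i|Y_{i,c,j}|_p=\prod_i|\alpha_i|_p .$$
The right side is positive and independent of $j$. This proves (3) and completes the proof of Theorem 1.

## 4. Twists of unbounded size

It remains to prove Theorem 2. We take $p=2$, which splits in $K$, and first prove (3).

All the $\mathfrak m_\ell$ are now self-dual, so $M=1$. Choose the basis of $\mathfrak m$ close to the bases of eigenvectors at the primes dividing $2d$. Then $\phi$ is a multiple of $\left(\frac d\cdot\right)1_{\hat{\mathbb Z}}$. Its parity shows that $(-1)^a=\operatorname{sgn}d$, which is the asserted root number. Up to a constant, $\theta(z)=g(z/2)$, where
$$g(z)=\frac12\sum_{u\in\mathbb Z}\Big(\frac du\Big)u^aq^{u^2}.$$

Write $\gamma_c\binom\tau1=\binom{2w_1}{w_2}$ and $z_c=w_1/w_2$. We may take $\gamma_c\equiv1$ modulo a high power of $2d$. Then $\mathcal O$ acts on the basis $2w_1,w_2$ by matrices which, modulo $8d^2$, are diagonal and independent of $c$. It follows that $\Lambda'_c=\mathbb Zw_1+\mathbb Zw_2$ is an ideal. These ideals agree at 2, and their classes run through a coset $\mathcal X$ of $Cl^2$. Moreover, for $s\mid4d^2$,
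$$\mathbb Zw_1+\mathbb Z\,w_2/s=\mathfrak s^{-1}\Lambda'_c .$$
Here $\mathfrak s$ has norm $s$, and is built from one prime $\mathfrak l$ above each $\ell\mid2d$, the same for all $c$. Choose $\iota$ so that $\mathfrak p$ is this prime above 2. Then (11) applies to $w_1,w_2$ with $N=4d^2$.

Recall the congruence $\Delta\equiv\sum_{u>0\text{ odd}}q^{u^2}\pmod2$. For every $j\ge1$ it gives
$$\vartheta^jg\equiv\sum_{u>0,\ (u,2d)=1}q^{u^2}\equiv\sum_{e\mid d,\ e>0}\Delta(e^2z)\pmod2 .$$
Let $\theta_0=\sum_{u\in\mathbb Z}q^{u^2}$. It is congruent to 1 modulo 2 and has no zero in the upper half-plane. The form $Q_j=(\theta_0^{3-2a}\delta^jg)^2$ is nearly holomorphic on $\Gamma_0(4d^2)$, with integral $q$-expansion. We have $E_4\equiv1\pmod 2$ and $1/J=\Delta/E_4^3$. So (11) shows that the normalized value of $Q_j$ at $z_c$ is integral, and that
$$\langle Q_j\rangle\equiv\Big(\sum_{e\mid d,\ e>0}J(e^2z_c)^{-1}\Big)^2\pmod2.$$

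Also $|\langle Q_j\rangle|_p=C_c\,\beta^{-2j}|X_{c,j}|_p^2$, where $C_c>0$ is independent of $j$, and $\beta$ is independent of both $c$ and $j$. Hence (3) holds as soon as the last sum over $e$ is a unit for one $c$.

Let $\Phi:\mathcal X\to\overline{\mathbb F}_2^{\,\times}$ be the reduction of $1/J$. It is injective by Deuring's theorem. Let $s_\ell$ be translation by the class of $\mathfrak l^{-2}$, acting on functions on $\mathcal X$. What we need is
$$\prod_{\ell\mid d}(1+s_\ell)\,\Phi\ne0.\tag{13}$$

In case (i) this is clear for $d=1$. For $|d|=\ell$ it follows from the injectivity of $\Phi$, since the translation is nontrivial.

In case (ii), let $C$ be the subgroup generated by the given class. It has odd order, so it lies in the subgroup generated by each $\mathfrak l^2$, and averaging over $C$ is a projector $\Pi$ in characteristic 2. As $\Phi$ is injective, $(1-\Pi)\Phi\ne0$. A function killed by $1+s_\ell$ is invariant under $\mathfrak l^2$, and hence under $C$. So every $1+s_\ell$ is injective on the image of $1-\Pi$, and (13) follows.

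We now have (3), and therefore (4). If $W(\chi)=1$, then (4) and (1) give $L(k,\chi\tilde\rho)\ne0$ for some $\rho$. The character $\chi\tilde\rho$ is conjugate to $\chi$, so $L(k,\chi)\ne0$ by Shimura [Sh].

If $W(\chi)=-1$, the argument of §1 gives (5) and (6) for a conjugate of $f$. This proves the assertion on the Selmer group.

Finally let $k=1$ and $W(\chi)=-1$. Bertolini, Darmon and Prasanna [BDP, Theorem 2] extend Rubin's formula as follows. Suppose that $D$ is odd, and that a self-dual character of infinity type $(1,0)$ has root number $-1$ and conductor exactly divisible by $\sqrt{-D}$. Then at a split prime not dividing the conductor, the value of $\mathcal L$ at the conjugate character is a nonzero multiple of the square of the logarithm of a point on the associated CM abelian variety. This point has infinite order if and only if the central derivative is nonzero.

These hypotheses hold here, and (5) says that the value in question is nonzero. So a conjugate of $L(s,\chi)$ has a simple zero at $s=1$. By [GZ] so has $L(s,\chi)$, and Theorem 2 is proved.
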